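\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Self-averaging for random parabolic waves]
{A Direct Proof of Self-Averaging Radiative Transfer for Random Parabolic Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fannjiang's theorem that the Wigner distribution of a
parabolic wave in a mixing random medium converges in probability to the
solution of a radiative transfer equation. The proof rests on Duhamel's formula
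and dominated convergence, and uses no correctors or martingales. It covers all
three regimes of the theorem, every dimension and all square-integrable data.
Two of the original hypotheses are removed.
\end{abstract}

\maketitle

\section{Introduction}

When backscattering is neglected, the envelope $\Psi$ of a beam with wavenumber
$k>0$ obeys a Schr\"odinger equation in which the range $z$ acts as time. For a
weakly fluctuating medium observed over many correlation lengths, it takes the
form
\begin{equation}\label{par}
i\frac{\partial\Psi}{\partial z}+\frac{\ell}{2k}\Delta\Psi
+\frac k\ep\,V\Big(\frac z{\ep^2},\frac x\ell\Big)\Psi=0,
\qquad x\in\R^d,\quad \ell=\ep^{2\alpha},\quad\alpha>0 .
\end{equation}
The random field $V$ is the fluctuation of the refractive index. Its correlation
length is $\ep^2$ along the beam and $\ell$ across it.

The principal theorem of Fannjiang \cite[Theorem~1]{F} states that, as
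$\ep\to0$, the wave energy in phase space becomes deterministic and solves a
transport equation. The proof of that theorem is the model for the other
scalings considered in \cite{F}. In this paper we prove it by a more elementary
argument and under weaker assumptions.

\section{Wigner distribution}

The energy in phase space is described by
\[
W^\ep_z(x,p)=\frac1{(2\pi)^d}\int e^{-ip\cdot y}\,
\Psi\Big(z,x+\frac{\ell y}2\Big)\overline{\Psi\Big(z,x-\frac{\ell y}2\Big)}\,dy .
\]
Superpositions of such functions (mixed states) arise in time reversal
\cite{BPR,F} and lead to initial data in $L^2(\R^{2d})$. We write
$\la f,g\ra=\int fg$ and denote the $L^2$ norm by $\|\cdot\|$.

Put $\tilde\theta(x,y)=\int e^{ip\cdot y}\theta(x,p)\,dp$. For a function $U$ on
$\R^d$, define the operator $\cM[U]$ by
\[
\widetilde{\cM[U]\theta}(x,y)
=-i\big[U(x/\ell+y/2)-U(x/\ell-y/2)\big]\tilde\theta(x,y).
\]
It is real and skew-symmetric when $U$ is real. For $U(x)=e^{iq\cdot x}$ it is
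the operator
\[
b(q)\theta(x,p)=ie^{iq\cdot x/\ell}\big[\theta(x,p+q/2)-\theta(x,p-q/2)\big],
\qquad \|b(q)\|\le2 .
\]
With $V_t=V(t,\cdot)$, equation \eqref{par} leads to the Wigner--Moyal equation
\begin{equation}\label{wm}
\frac{\partial W^\ep_z}{\partial z}+\frac pk\cdot\nabla_xW^\ep_z
+\frac k\ep\,\cM[V_{z/\ep^2}]W^\ep_z=0,\qquad W^\ep_0=W_0\in L^2(\R^{2d}).
\end{equation}
As in \cite{F}, a weak solution satisfies $\|W_z^\ep\|\le\|W_0\|$ and, for all
$z\ge0$ and $\theta\in C_c^\infty(\R^{2d})$,
\begin{equation}\label{weak}
\la W^\ep_z-W_0,\theta\ra=\int_0^z\Big\la W^\ep_s,\;
\frac pk\cdot\nabla_x\theta+\frac k\ep\cM[V_{s/\ep^2}]\theta\Big\ra\,ds .
\end{equation}

\section{Assumptions}

We keep the setting of \cite{F}. The field $V(t,x)$ is real and centered, and its
law is invariant under translations. Its realizations are smooth, and $V$ and its
$x$-derivatives have finite moments of all orders. It has a spectral density
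$\Phi(w,q)$, even in $w$ and in $q$. Thus
\[
V_t(x)=\int e^{iq\cdot x}\hat V_t(dq),\qquad
\E[\hat V_s(dq')\hat V_t(dq)]=\check\Phi(t-s,q)\,\delta(q+q')\,dq\,dq',
\]
where $\check\Phi(u,q)=\int e^{iuw}\Phi(w,q)\,dw$. We set
$\Phi_0(q)=\check\Phi(0,q)$, which is integrable.

Let $\cF_r$ and $\cF_r^+$ be the completed $\sigma$-algebras generated by
$\{V_t:t\le r\}$ and $\{V_t:t\ge r\}$, and let $\E_r=\E[\,\cdot\,|\cF_r]$. Let
$\rho(u)$ be the supremum of the correlations between a square-integrable
$\cF_r$-measurable variable and a square-integrable $\cF^+_{r+u}$-measurable one.

\begin{assumption}
$\int_0^\infty\rho(u)\,du<\infty$.
\end{assumption}

Since $\rho$ is nonincreasing, it tends to zero. If $g$ is
$\cF^+_{r+u}$-measurable with values in a separable Hilbert space, then
\begin{equation}\label{mix}
\E\|\E_rg-\E g\|^2\le\rho(u)^2\,\E\|g\|^2 .
\end{equation}
For real $g$ this follows by correlating $g$ with $\E_rg$. The general case
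follows by summing over coordinates. Applying \eqref{mix} to $\hat V_u(A)$ for
Borel sets $A$, and then inverting the Fourier transform, we get
\begin{equation}\label{spec}
|\check\Phi(u,q)|\le\rho(|u|)\Phi_0(q),\qquad
\Phi(w,q)=\frac1\pi\int_0^\infty\cos(uw)\check\Phi(u,q)\,du
\end{equation}
almost everywhere. We always use this version of $\Phi$. For almost every $q$ it
is continuous in $w$, tends to zero as $|w|\to\infty$, and is at most
$C\Phi_0(q)$.

The second assumption is the part of the quasi-Gaussian hypothesis of \cite{F}
that concerns Fourier projections and moments of even order.

\begin{assumption}
There is a constant $C$ with the following property. Let $N\in\{4,6\}$, let
$t_1,\dots,t_N\ge r$, and let $A_1,\dots,A_N$ be cubes. If each $Z_j$ is either
$\hat V_{t_j}(A_j)$ or $\E_r\hat V_{t_j}(A_j)$, then
\[
\big|\E[Z_1\cdots Z_N]\big|\le C\sum_{\text{pairings}}\ \prod_{\{i,j\}}
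\big|\E[Z_iZ_j]\big| .
\]
\end{assumption}

\begin{remark}\label{hyp}
Two further hypotheses are made in \cite{F}: a maximal inequality for the
correctors (Assumption~3 there), and $\Phi\in C_c^\infty$. We need neither.
Removing the second is in fact necessary. If $\Phi$ has compact support in $w$,
then $t\mapsto V_t(x)$ is entire in mean square. Every $V_t(x)$ is then
$\cF_0$-measurable, so $\rho\equiv1$ unless $V=0$. Our assumptions do have
nontrivial examples, such as Gaussian white noise convolved with a radial
$C_c^\infty$ function.
\end{remark}

\section{Main result}

\begin{theorem}\label{main}
Let $d\ge1$, $\alpha>0$ and $W_0\in L^2(\R^{2d})$, and let Assumptions 1 and 2
hold. Let $W^\ep$ be the weak solution of \eqref{wm}. Then, for every
$\theta\in L^2(\R^{2d})$ and $z_0<\infty$,
\[
\sup_{0\le z\le z_0}|\la W^\ep_z-W_z,\theta\ra|\longrightarrow0
\quad\text{in probability as }\ep\to0 .
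\]
Here $W$ is the weak solution of
\begin{equation}\label{rte}
\frac{\partial W_z}{\partial z}+\frac pk\cdot\nabla_xW_z=k^2\cL W_z
\end{equation}
with initial value $W_0$, and $\cL$ is given as follows.
\begin{description}
\item[Case (i)] If $0<\alpha<1$,
\[
\cL f(x,p)=2\pi\int\Phi(0,q-p)\,[f(x,q)-f(x,p)]\,dq .
\]
\item[Case (ii)] If $\alpha=1$,
\[
\cL f(x,p)=2\pi\int\Phi\Big(\frac{|q|^2-|p|^2}{2k},q-p\Big)[f(x,q)-f(x,p)]\,dq .
\]
\item[Case (iii)] If $\alpha>1$, then $\cL=0$.
\end{description}
\end{theorem}

By \eqref{spec}, $\cL$ is bounded and symmetric on $L^2$. Hence \eqref{rte} has
exactly one weak solution that is locally bounded in $L^2$.

Theorem~\ref{main} contains \cite[Theorem~1]{F}. Replacing $(\ep,\alpha)$ by
$(\ep^\beta,\alpha/\beta)$ also gives Cases (i) and (iii) of
\cite[Theorem~3]{F}. The diffusion and elastic scalings (Theorems 2, 3(ii) and 4
there) are not treated here. As printed they also assume $\Phi\in C_c^\infty$, so
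Remark~\ref{hyp} applies to them.

\begin{remark}\label{wp}
The weak solution exists, is unique, and is adapted to the medium. The first and
last of these facts underlie \cite{F} as well; we include the short argument.

By the embedding $W^{1,s}\subset L^\infty$ with $s>4d$, the variable
$\sup_x(1+|x|)^{-1/4}|\partial^\gamma_xV_t(x)|$ has finite mean for every
$\gamma$. It is therefore almost surely locally integrable in $t$. Fix such a
realization, and fix $\ep$. Then $\cM[V_t]$ acts continuously on the Schwartz
space $\cS$, and \eqref{weak} extends to $\theta\in\cS$.

In the variables $X=(x,y)$, the function $f=\tilde W^\ep$ solves
\[
\partial_zf=i\big(k^{-1}\nabla_x\cdot\nabla_y+Q_z\big)f,\qquad
|\nabla Q_z(X)|\le c(z)(1+|X|)^{1/4},
\]
with $Q_z$ real and $c$ locally integrable. Let $J_R$ be mollification at scale
$R^{-1/2}$ followed by a smooth cutoff $\chi(X/R)$. Its commutators with
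$\nabla_x\cdot\nabla_y$ and $Q_z$ have norms $O(R^{-1/2})$ and $O(c(z)R^{-1/4})$.
Differentiating $\|J_Rf\|^2$ and letting $R\to\infty$ shows that $\|f\|$ is
constant. Applied to the difference of two solutions, this gives uniqueness.

The bounded potentials $V1_{\{|V|\le N\}}$ generate adapted unitary evolutions.
Their weak limit points as $N\to\infty$ satisfy \eqref{weak}. By uniqueness the
whole sequence converges, so $W^\ep_z$ is $\cF_{z/\ep^2}$-measurable.
\end{remark}

Bal, Papanicolaou and Ryzhik \cite{BPR} proved Case (ii) for bounded Markovian
media by a martingale method. The proof in \cite{F}, adapted in \cite{F2} to two
frequencies, removes the Markov property. It uses a generalized infinitesimal
generator, three successive perturbations of the test function, Kushner's
tightness criterion and a limiting martingale problem.

The method closest to ours is that of Poupaud and Vasseur \cite{PV}. They
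iterated Duhamel's formula to obtain the limit of the mean for media with a
finite range of dependence in time. Goudon and Vasseur \cite{GV} later obtained
convergence in probability in that framework. Decoupling a slow solution from a
mixing coefficient across a time gap, and proving tightness by moment bounds, are
classical devices; see \cite{PaV,KP}. From \cite{BPR} we take the comparison of
first and second moments, with an oscillatory cross term. From \cite{F} we take
the idea of inserting \eqref{mix} into the quasi-Gaussian inequality. We use no
lemma from these papers.

Our approach is to carry Duhamel's formula all the way back to the initial plane.
There the first-order term has mean exactly zero, and what remains is a memory
integral whose integrand is bounded by $C\rho$. It therefore suffices to find the
limit of the integrand at each fixed lag, and no rate is needed. The same bound
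gives tightness in a few lines. Self-averaging follows by applying the argument
to $W^\ep\otimes W^\ep$ as well as to $W^\ep$.

\section{Duhamel formulation}

By linearity we may take $W_0$ and all test functions real, with $\|W_0\|\le1$.
Constants $C$ depend only on $k$ and the law of $V$. Let
$S_zf(x,p)=f(x-zp/k,p)$ be the free flow, a unitary group that preserves $\cS$.
Set $v^\ep_z=S_{-z}W^\ep_z$.

We treat $n=1$ and $n=2$ copies of phase space together. When $n=2$, the flow
$S_z$ acts in both copies, and each operator $P$ among $\cM[U]$, $b(q)$ and $\cL$
stands for $P\otimes1+1\otimes P$. Define
\[
z=\ep^2t,\qquad \lambda=k\ep,\qquad w_t=(v_z^\ep)^{\otimes n},\qquad
B_t=S_{-z}\cM[V_t]S_z .
\]
Then $w_t$ is $\cF_t$-measurable, $\|w_t\|\le1$, and almost surely
\begin{equation}\label{duh}
\la w_t-w_s,\xi\ra=\lambda\int_s^t\la w_r,B_r\xi\ra\,dr
\qquad\text{for all }\xi\in\cS(\R^{2nd}),\ 0\le s\le t .
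\end{equation}
For $n=1$ this is \eqref{weak} with the moving test function $S_z\xi$. For $n=2$
it follows from the product rule and the density of sums of products in $\cS$.
The exceptional null set does not depend on $\xi$, so \emph{$\xi$ may be random}.

We also put $b_z(q)=S_{-z}b(q)S_z$. In one copy of phase space,
\begin{equation}\label{bz}
b_z(q)\theta=ie^{iq\cdot(x+zp/k)/\ell}
\Big[\theta\Big(x-\frac{zq}{2k},p+\frac q2\Big)
-\theta\Big(x+\frac{zq}{2k},p-\frac q2\Big)\Big].
\end{equation}
The next lemma contains all the estimates on the medium that we need.

\begin{lemma}\label{mom}
Let $\theta\in\cS$ with $\|\theta\|\le1$, and let $r\le t$. Then
\begin{align}
\E\|B_{t_1}\cdots B_{t_m}\theta\|^2&\le C
&&(m\le3,\ \text{any }t_j),\label{a}\\
\E\big\|\E_r[B_rB_t\theta]\big\|^2&\le C\rho(t-r)^2,\label{b}\\
\E\big[\|B_r\theta\|^2\,\|\E_r[B_t\theta]\|^2\big]&\le C\rho(t-r)^2
&&(n=1).\label{c}
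\end{align}
Moreover $\E[B_t\theta]=0$ and, for $u\ge0$,
\begin{equation}\label{K}
\E[B_{t-u}B_t\theta]=S_{-z}K^\ep_uS_z\theta,\qquad
K^\ep_u=\int\check\Phi(u,q)\,b_{-\ep^2u}(-q)\,b(q)\,dq .
\end{equation}
\end{lemma}

\begin{proof}
Let $m\le3$ and $t_1,\dots,t_m\ge r$. For each $j$, choose either $U_j=V_{t_j}$
and $\rho_j=1$, or $U_j=\E_rV_{t_j}$ and $\rho_j=\rho(t_j-r)$. Let $P_j$ be
$S_{-\ep^2t_j}\cM[U_j]S_{\ep^2t_j}$, acting in just one copy of phase space. We
claim that
\begin{equation}\label{prod}
\E\|P_1\cdots P_m\theta\|^2\le C\rho_1^2\cdots\rho_m^2 .
\end{equation}

Let $A_a$ be the cube of side $\delta$ centered at $a\in\delta\mathbb Z^d$. First
replace $U_j$ by the finite sum
\[
U_j^\delta(x)=\sum_{|a|\le1/\delta}e^{ia\cdot x}Z_{j,a},
\]
where $Z_{j,a}$ is $\hat V_{t_j}(A_a)$ or $\E_r\hat V_{t_j}(A_a)$, according to
the choice of $U_j$. Then $P_j$ becomes $\sum_aZ_{j,a}b_{\ep^2t_j}(a)$, and the
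operators in this sum are deterministic with norm at most $2$. Since
$\overline{Z_{j,a}}=Z_{j,-a}$, the left side of \eqref{prod} is at most
\begin{equation}\label{sum}
4^m\sum_{a_1,a_1',\dots,a_m,a_m'}\Big|\E\prod_{j=1}^mZ_{j,a_j}Z_{j,a_j'}\Big| .
\end{equation}
The $\sigma$-algebra $\cF_r$ is invariant under translations in $x$, so the
fields $U_j$ are jointly homogeneous. Hence $\E[Z_{i,a}Z_{j,a'}]=0$ unless
$a'=-a$. By \eqref{mix}, $\E|Z_{j,a}|^2\le\rho_j^2\int_{A_a}\Phi_0$. Therefore
\[
\sum_{a,a'}\big|\E[Z_{i,a}Z_{j,a'}]\big|\le\rho_i\rho_j\int\Phi_0 .
\]
By Assumption 2, \eqref{sum} is at most $C\rho_1^2\cdots\rho_m^2$, uniformly in
$\delta$.

Now let $\delta\to0$. For each $\gamma$, the quantity
$\E|\partial^\gamma(U_j^\delta-U_j)(x)|^2$ is bounded and tends to zero at every
$x$. Integrate it against $(1+|x|)^{-d-1}$ and apply Sobolev's embedding. Along a
subsequence, almost surely, every derivative of $U_j^\delta-U_j$ tends to zero
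uniformly with the weight $(1+|x|)^{-(d+1)/2}$. The approximating products thus
converge to $P_1\cdots P_m\theta$ in $\cS$, and Fatou's lemma gives \eqref{prod}.

Their second moments are bounded, so these products also converge in mean.
Expectations and conditional expectations may therefore be computed on the finite
sums. This gives $\E[B_t\theta]=0$ and \eqref{K}. It also shows that applying
$\E_r$ to $B_t\theta$ or $B_rB_t\theta$ replaces $V_t$ by $\E_rV_t$. So \eqref{a}
and \eqref{b} follow from \eqref{prod}. For \eqref{c}, apply \eqref{prod} to
$\theta\otimes\theta$, with one operator in each copy.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Throughout, $\theta\in\cS$ and $\|\theta\|\le1$.

\subsection{Tightness}

\begin{proposition}\label{tight}
For all $z,z'\ge0$ we have $\E\la v^\ep_z-v^\ep_{z'},\theta\ra^4\le C|z-z'|^2$.
\end{proposition}

\begin{proof}
Take $n=1$ and fix $s<t$. Put $D_r=\la w_r-w_s,\theta\ra$ and
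$\mu=\sup_{s\le r\le t}\E D_r^4$. Note that $|D_r|\le2$ and $D_s=0$. For
$\tau\in[s,t]$, differentiate $r\mapsto D_r^3\la w_r,B_\tau\theta\ra$ using
\eqref{duh}:
\[
D_\tau^3\la w_\tau,B_\tau\theta\ra=\lambda\int_s^\tau
\Big[3D_r^2\la w_r,B_r\theta\ra\la w_r,B_\tau\theta\ra
+D_r^3\la w_r,B_rB_\tau\theta\ra\Big]dr .
\]
Condition the integrand on $\cF_r$. By the Cauchy--Schwarz inequality, \eqref{b}
and \eqref{c}, its mean is at most $C\mu^{1/2}\rho(\tau-r)$ in absolute value.
Since $\rho$ is integrable,
\[
\Big|\frac d{d\tau}\E D_\tau^4\Big|
=4\lambda\big|\E[D_\tau^3\la w_\tau,B_\tau\theta\ra]\big|\le C\lambda^2\mu^{1/2}.
\]
Thus $\mu\le C\lambda^2(t-s)\mu^{1/2}$, and so $\mu\le C(\ep^2t-\ep^2s)^2$.
\end{proof}

Kolmogorov's criterion \cite[Theorem~12.3]{B} says that continuous real processes
with a common starting point and a uniform bound
$\E|X_z-X_{z'}|^4\le C|z-z'|^2$ form a tight family. Let $\mathcal B$ be the
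closed unit ball of $L^2(\R^{2d})$ with the weak topology. It is compact, and is
metrized by $\sum_j2^{-j}|\la f-g,\theta_j\ra|$ for a sequence $\theta_j\in\cS$
dense in the unit ball. Applying the criterion to each $\theta_j$, and then the
Arzel\`a--Ascoli theorem, shows that the laws of $v^\ep$ are tight in
$C([0,\infty);\mathcal B)$.

\subsection{Identification of the limit}

By \eqref{spec}, $\|K_u^\ep\|\le C\rho(u)$. Hence the operators
$K^\ep=\int_0^\infty K_u^\ep\,du$ are uniformly bounded. We first show that the
equation for $\E w_t$ closes asymptotically.

\begin{proposition}\label{close}
Let $n\in\{1,2\}$, $z>0$ and $t=z/\ep^2$. The difference
\[
\lambda^{-1}\E\la w_t,B_t\theta\ra-\la\E w_t,S_{-z}K^\ep S_z\theta\ra
\]
is bounded by $C$ and tends to zero as $\ep\to0$.
\end{proposition}

\begin{proof}
Use \eqref{duh} with $s=0$ and $\xi=B_t\theta$. The term
$\la w_0,B_t\theta\ra$ has mean zero because $w_0$ is deterministic. Writing
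$\xi_u=B_{t-u}B_t\theta$, we obtain the exact identity
\[
\lambda^{-1}\E\la w_t,B_t\theta\ra=\int_0^t\E\la w_{t-u},\xi_u\ra\,du .
\]
By \eqref{K}, this is to be compared with
$\int_0^\infty\la\E w_t,\E\xi_u\ra\,du$. Both integrands are bounded by
$C\rho(u)$; for the first, condition on $\cF_{t-u}$ and use \eqref{b}. This
proves the bound. By dominated convergence, it remains to show that the
difference of the integrands tends to zero for each fixed $u$.

Let $M=\ep^{-1/2}$ and $s=t-u-M$, which is positive for small $\ep$. The
difference equals
\[
\E\la w_{t-u}-w_s,\xi_u\ra+\E\la w_s,\xi_u-\E\xi_u\ra
+\la\E w_s-\E w_t,\E\xi_u\ra .
\]
The first term is $O(\lambda M)$, by \eqref{duh} and \eqref{a} with $m=3$. The
second is $O(\rho(M))$, by \eqref{mix} and \eqref{a}, since $w_s$ is
$\cF_s$-measurable and $\xi_u$ is $\cF^+_{s+M}$-measurable. The third is
$O(\lambda(u+M))$, since \eqref{duh} and \eqref{a} with $m=1$ give
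$\|\E w_t-\E w_s\|\le C\lambda(t-s)$. All three tend to zero.
\end{proof}

\begin{proposition}\label{kernel}
For $n\in\{1,2\}$, $K^\ep\theta\to\cL\theta$ in $L^2$ as $\ep\to0$.
\end{proposition}

\begin{proof}
Put $\nu=\ep^2/\ell=\ep^{2-2\alpha}$ and $h=\ep^2u$. For $n=1$, formula
\eqref{bz} gives
\[
b_{-h}(-q)b(q)\theta=\sum_\pm e^{i\nu u\,q\cdot(p\pm q/2)/k}
\Big[\theta\Big(x\pm\frac{hq}{2k},p\pm q\Big)
-\theta\Big(x\pm\frac{hq}{2k},p\Big)\Big].
\]
Dropping the shifts in $x$ changes $K^\ep\theta$ by $o(1)$ in $L^2$. Indeed,
translation is continuous in $L^2$, and $\rho(u)\Phi_0(q)$ is an integrable
majorant. Change $q$ to $-q$ in the term with the minus sign, so that the two
exponentials add up to twice a cosine. Integrating in $u$ by \eqref{spec}, we get
\[
K^\ep\theta=2\pi\int\Phi\Big(\nu\frac{|p+q|^2-|p|^2}{2k},q\Big)
[\theta(x,p+q)-\theta(x,p)]\,dq+o(1).
\]
In Cases (i), (ii) and (iii) we have $\nu\to0$, $\nu=1$ and $\nu\to\infty$,
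respectively. Also $|p+q|\ne|p|$ for almost every $q$. Since
$\Phi(w,q)\le C\Phi_0(q)$, dominated convergence gives the limit $\cL\theta$ in
each case.

For $n=2$, the two factors in $b_{-h}(-q)b(q)$ act either in the same copy or in
different copies. The terms of the first kind converge to
$(\cL\otimes1+1\otimes\cL)\theta$, by the computation just made. Consider the
cross term in which $b_{-h}(-q)$ acts on $(x_1,p_1)$ and $b(q)$ on $(x_2,p_2)$;
the other is symmetric. Drop the shifts in $x_1$ as before. The contribution to
$K_u^\ep\theta$ is then a signed sum of the four integrals
\[
\int e^{iq\cdot(x_2-x_1+\ep^2up_1/k)/\ell}\,\check\Phi(u,q)\,
\theta\Big(x_1,p_1\pm\frac q2,x_2,p_2\pm\frac q2\Big)\,dq .
\]
Because $\alpha>0$, we have $\ell\to0$. By the Riemann--Lebesgue lemma, each
integral tends to zero whenever $x_1\ne x_2$. Each is dominated by
\[
\rho(u)\int\Phi_0(q)\,\Big|\theta\Big(x_1,p_1\pm\frac q2,x_2,p_2\pm\frac q2\Big)\Big|\,dq,
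\]
a function independent of $\ep$ whose $L^2$ norm is at most $C\rho(u)$. Dominated
convergence, first in phase space and then in $u$, shows that the cross terms
vanish in the limit.
\end{proof}

We can now finish the proof. Take the mean of \eqref{duh} over $[0,z/\ep^2]$ with
$\xi=\theta$, and recall that $\lambda^2=k^2\ep^2$. Propositions \ref{close} and
\ref{kernel} and bounded convergence give, for $n=1,2$,
\begin{equation}\label{mean}
\big\la\E(v_z^\ep)^{\otimes n}-W_0^{\otimes n},\theta\big\ra
=k^2\int_0^z\big\la\E(v_s^\ep)^{\otimes n},S_{-s}\cL S_s\theta\big\ra\,ds+o(1).
\end{equation}

Let $\bar v$ be a limit in law of $v^\ep$ along a sequence $\ep\to0$. For any
$g\in L^2(\R^{2nd})$, the map $f\mapsto\la f^{\otimes n},g\ra$ is bounded and
continuous on $\mathcal B$, as one sees by approximating $g$ by sums of products.
We may therefore pass to the limit in \eqref{mean}. Since $\cL$ is symmetric,
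$m_z=\E\,\bar v_z^{\otimes n}$ satisfies
\[
m_z=W_0^{\otimes n}+k^2\int_0^zS_{-s}\cL S_s\,m_s\,ds .
\]
Since $\cL$ is bounded, Gronwall's inequality shows that this equation has at
most one locally bounded solution. For $n=1$ the solution is $v_z=S_{-z}W_z$, by
\eqref{rte}. For $n=2$ it is $v_z\otimes v_z$, by the product rule. Consequently,
for $\theta\in\cS(\R^{2d})$,
\[
\E\la\bar v_z,\theta\ra=\la v_z,\theta\ra,\qquad
\E\la\bar v_z,\theta\ra^2=\la v_z,\theta\ra^2 .
\]
So $\la\bar v_z,\theta\ra$ has zero variance. Using rational $z$, the functions
$\theta_j$ and continuity of paths, we conclude that $\bar v=v$ almost surely.

The only limit point is thus deterministic, and $v^\ep\to v$ in probability in
$C([0,\infty);\mathcal B)$. Finally, for any $\theta\in L^2(\R^{2d})$,
\[
\la W^\ep_z-W_z,\theta\ra=\la v_z^\ep-v_z,S_{-z}\theta\ra .
\]
The set $\{S_{-z}\theta:0\le z\le z_0\}$ is compact in $L^2$, and weak
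convergence in $\mathcal B$ is uniform on compact sets of test functions. This
proves Theorem~\ref{main}. \qed

\end{document}
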